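\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newcommand{\M}{{\sf M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Z}{\mathbb{Z}}

\title{Bounded and limited matroid-reachability-based packing\\ of mixed hyperarborescences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We characterize the mixed hypergraphs that have a matroid-reachability-based packing of mixed hyperarborescences with between $f(v)$ and $g(v)$ roots at each vertex $v$ and between $\ell$ and $\ell'$ roots in total, and we find such a packing in polynomial time. For a uniform matroid this is the main theorem of Szigeti \cite{Sz}. The roots at the vertices where the matroid has full rank may in addition be subject to a polymatroid constraint, so the later packing theorem of Hoppenot, Szigeti \cite{HS1} is a special case as well. If this constraint is allowed at all vertices, the problem becomes NP-complete. As an application, the existence of a packing of spanning mixed branchings with prescribed numbers of roots can be decided in polynomial time when these numbers take at most two values. We prove that for arbitrary numbers this problem is NP-complete. Hence, unless NP${}={}$co-NP, the theorem of B\'erczi, Frank \cite{BF} on branchings of prescribed sizes has no counterpart for mixed graphs.
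\end{abstract}

{\bf Keywords: arborescence, branching, mixed hypergraph, matroid, packing}

\section{Introduction}

Edmonds' theorem \cite{E} on packing spanning arborescences has been generalized in two directions that concern us here.

In the first direction the roots are not given, and only their numbers are constrained. Frank \cite{F78} and Cai \cite{C} treated $(f,g)$-bounded packings, which have between $f(v)$ and $g(v)$ roots at each vertex $v$. B\'erczi, Frank \cite{BF} solved the $k$-regular $(\ell,\ell')$-limited version, where every vertex lies in $k$ arborescences and there are between $\ell$ and $\ell'$ arborescences altogether. After work of Gao, Yang \cite{GY2} and H\"orsch, Szigeti \cite{HSz1}, Szigeti \cite{Sz} carried this result over to mixed hypergraphs. The strongest known form is due to Hoppenot, Szigeti \cite{HS1}, who also require the set of roots to be independent in a matroid; see also Gao \cite{G}.

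In the second direction regularity is replaced by a matroid condition at each vertex. Durand de Gevigney, Nguyen, Szigeti \cite{DNS} asked that the roots of the arborescences containing $v$ form a basis of a given matroid. Cs.~Kir\'aly \cite{K}, extending also a theorem of Kamiyama, Katoh, Takizawa \cite{KKT}, asked that they form a basis of the set of roots from which $v$ is reachable. These matroid-reachability-based packings were characterized in mixed graphs by Gao, Yang \cite{GY1} and in mixed hypergraphs by H\"orsch, Szigeti \cite{HSz2}. Those of minimum weight can be found by matroid intersection \cite{KST,HSz2}.

We know of two results that combine the two directions. H\"orsch, Peyrille, Szigeti \cite{HPS} characterized matroid-reachability-based $(\ell,\ell')$-limited packings in directed hypergraphs, without the bounds $f$ and $g$. Hoppenot, Szigeti \cite{HS2} characterized matroid-based $(f,g)$-bounded $(\ell,\ell')$-limited packings in undirected hypergraphs. Our main result solves the whole problem: matroid-reachability-based $(f,g)$-bounded $(\ell,\ell')$-limited packing in mixed hypergraphs. In its general form (Theorem \ref{general}) it covers each of the packing problems named above.

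B\'erczi, Frank \cite{BF} proved more than what is extended in \cite{Sz}: in a digraph one may prescribe the number of roots of each branching separately. Hoppenot, Martin, Szigeti \cite{HMS} obtained the analogous results for directed and for undirected hypergraphs, and found that the natural common extension to mixed hypergraphs fails (see also \cite{HS1}). We show that the problem is in fact NP-complete in mixed graphs, and that Theorem \ref{general} solves it when at most two different numbers are prescribed.

Section \ref{hyper} contains the results on mixed hyperarborescences and Section \ref{branch} those on mixed branchings.

\section{Definitions}

Let $V$ be a finite non-empty set. For $X\subseteq V$ we write $\overline X=V-X$, we denote by $\chi_X$ the characteristic vector of $X$, and we put $h(X)=\sum_{v\in X}h(v)$ for a function $h$ on $V$. The elements of a multiset $S$ of $V$ are regarded as distinct objects placed at elements of $V$, and $S_X$ consists of those placed in $X$. A {\it family} is finite and may have repeated members. A {\it subpartition} is a set $\cP$ of disjoint non-empty subsets of $V$, and $\cup\cP$ is their union. A {\it polymatroid function} is an integer-valued, non-decreasing, submodular set function $b$ with $b(\emptyset)=0$.

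A {\it mixed hypergraph} $\cF=(V,\cE\cup\cA)$ has {\it hyperedges} $e\in\cE$, which are subsets of $V$ of size at least two, and {\it dyperedges} $(Z,z)\in\cA$, with a {\it head} $z$ and a non-empty set $Z\subseteq V-z$ of {\it tails}. The dyperedge $(Z,z)$ {\it enters} $X$ if $z\in X$ and $Z\not\subseteq X$. The number of dyperedges or arcs entering $X$ is denoted by $d^-(X)$. Put $\cA_e=\{(e-z,z):z\in e\}$ for $e\in\cE$ and $\cA_e=\{e\}$ for $e\in\cA$. Let $\cA^*$ be the disjoint union of the sets $\cA_e$, and let $\rho(X)$ be the set of elements of $\cA^*$ that enter $X$. Each coordinate of $\chi_{\rho(X)}$ is a submodular function of $X$. An {\it orientation} of $\cF$ selects one element of each $\cA_e$. To {\it trim} $(Z,z)$ is to replace it by an arc $yz$ with $y\in Z$.

A set $X$ is {\it closed} if $\rho(X)=\emptyset$. Unions and intersections of closed sets are closed. The smallest closed set containing $X$ is denoted by $P^X_\cF$ or $P^X$; it consists of the vertices from which $X$ can be reached in $\cF$. The {\it components} of $\cF$ are its strongly connected components, that is, the classes of the relation $P^u=P^v$. Each hyperedge is contained in a component.

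A {\it packing of mixed hyperarborescences} in $\cF$ is a family of arc-disjoint arborescences in a digraph obtained from $\cF$ by orienting and trimming. The arborescences need not be spanning, and a single vertex is an arborescence. The {\it root vector} $m$ of the packing gives the number $m(v)$ of arborescences rooted at $v$. The packing is
\begin{itemize}
\item {\it $k$-regular} if every vertex lies in exactly $k$ arborescences;
\item {\it $(f,g)$-bounded} if $f\le m\le g$, and {\it $(\ell,\ell')$-limited} if $\ell\le m(V)\le\ell'$;
\item {\it $b$-rooted}, for a polymatroid function $b$ on a set $U\subseteq V$, if $m(Y)\le b(Y)$ for all $Y\subseteq U$.
\end{itemize}
Let $\M=(S,r)$ be a matroid on a multiset $S$ of $V$. The packing is {\it $\M$-based} (resp. {\it $\M$-reachability-based}) if its roots are distinct elements of $S$ and, for every $v\in V$, the roots of the arborescences containing $v$ form a basis of $S$ (resp. of $S_{P^v_\cF}$). The two notions agree if $r(S_{P^v})=r(S)$ for all $v$, and otherwise no $\M$-based packing exists. A vertex $v$ is {\it full} if $r(S_v)=r(S_{P^v})$.

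We write a {\it biset} as a pair $(X,W)$ with $W\subseteq X\subseteq V$. It has {\it outer set} $X$, {\it wall} $W$ and {\it inner set} $X-W$. For a family $\cP$ of bisets and $j\ge1$, let $I_j=I_j(\cP)$ be the set of vertices that lie in the inner sets of at least $j$ members of $\cP$, and let
\[
e_{\cE\cup\cA}(\cP)=\sum_{e\in\cE\cup\cA}\ \max_{a\in\cA_e}\,|\{(X,W)\in\cP: a\in\rho(X)\}|.
\]
A set $X$ is identified with the biset $(X,\emptyset)$. For a subpartition, $e_{\cE\cup\cA}(\cP)$ is then the usual number of hyperedges and dyperedges entering at least one member.

Adapting a term of \cite{HPS}, we call $(X,W)$ a {\it petal} if for some component $C$
\[
X\cap C\neq\emptyset,\qquad X\subseteq P^C,\qquad X-C\text{ is closed},\qquad X-C\subseteq W.
\]
Then $P^X=P^C$, so $X$ determines $C$. The set $X\cap C$ is the {\it core} of the petal; it contains the inner set. If the cores of two petals $(X,W)$ and $(X',W')$ intersect, then $(X\cap X',W\cap W')$ and $(X\cup X',W\cup W')$ are petals for the same component. A family of petals is {\it laminar} if any two members with intersecting cores are {\it comparable}, that is, $X\subseteq X'$ and $W\subseteq W'$ or the other way round.

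\section{Packing mixed hyperarborescences}\label{hyper}

We recall the results closest to ours, then state and prove the new ones. Throughout the section $\cF=(V,\cE\cup\cA)$ is a mixed hypergraph, $\M=(S,r)$ is a matroid on a multiset $S$ of $V$, $f,g:V\to\Z_+$, and $\ell,\ell'\in\Z_+$.

The first theorem is the only packing result used in the proof of our characterization.

\begin{theo}[Cs. Kir\'aly \cite{K}]\label{kiraly}
Let $D=(V,A)$ be a digraph and suppose that $S_v$ is independent for every $v\in V$. Then $D$ has an $\M$-reachability-based packing of arborescences in which every element of $S$ is a root if and only if
\[
d^-_A(X)\ge r(S_{P^X_D})-r(S_X)\quad\text{for all }X\subseteq V.
\]
Such a packing can be found in polynomial time.
\end{theo}

For a positive integer $k$, put $g_k(v)=\min\{g(v),k\}$.

\begin{theo}[Szigeti \cite{Sz}]\label{szigeti}
$\cF$ has a $k$-regular $(f,g)$-bounded $(\ell,\ell')$-limited packing of mixed hyperarborescences if and only if $g_k(v)\ge f(v)$ for all $v\in V$, $\min\{g_k(V),\ell'\}\ge\ell$, and
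\begin{equation}\label{subp}
e_{\cE\cup\cA}(\cP)\ge k|\cP|-\min\{\ell'-f(\overline{\cup\cP}),\,g_k(\cup\cP)\}\quad\text{for all subpartitions }\cP\text{ of }V.
\end{equation}
\end{theo}

In \cite{HS1} the roots must moreover be independent in a matroid $(S',r')$ on a multiset of $V$. By Rado's theorem this means that the packing is $b$-rooted for $b(Y)=r'(S'_Y)$, and we state the result in this equivalent language. For $h:V\to\Z_+$ and a polymatroid function $b$ on $U\subseteq V$, define the set function
\[
h^b(X)=\min\{b(Y)-f(Y-X)+h(X-Y):Y\subseteq U\}\qquad(X\subseteq V).
\]

\begin{theo}[Hoppenot, Szigeti \cite{HS1}]\label{hopsz}
Let $b$ be a polymatroid function on $V$. Then $\cF$ has a $k$-regular $(f,g)$-bounded $(\ell,\ell')$-limited $b$-rooted packing of mixed hyperarborescences if and only if the conditions of Theorem \ref{szigeti} hold with $g_k^b$ in place of $g_k$.
\end{theo}

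For an arbitrary matroid $\M$, nested bisets take the place of subpartitions already in digraphs.

\begin{theo}[H\"orsch, Peyrille, Szigeti \cite{HPS}]\label{hps}
A digraph $(V,A)$ has an $\M$-based $(\ell,\ell')$-limited packing of arborescences if and only if $\ell\le\min\{\ell',\sum_{v\in V}r(S_v)\}$, $d^-_A(X)\ge r(S)-r(S_X)$ for all $\emptyset\ne X\subseteq V$, and
\[
\sum_{(X,W)\in\cP}\big(r(S)-r(S_W)-d^-_A(X)\big)\le\ell'
\]
for every family $\cP$ of bisets with non-empty inner sets such that each outer set lies in a component and, whenever two outer sets intersect, one of them lies in the wall of the other biset.
\end{theo}

Theorem \ref{hps} is extended in \cite{HPS} to $\M$-reachability-based packings and to directed hypergraphs.
\medskip

We can now state our main result. Put $g_\M(v)=\min\{g(v),r(S_v)\}$.

\begin{theo}\label{main}
$\cF$ has an $\M$-reachability-based $(f,g)$-bounded $(\ell,\ell')$-limited packing of mixed hyperarborescences if and only if
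\begin{align}
g_\M(v)&\ge f(v)\quad\text{for all }v\in V,\label{c1}\\
\min\{g_\M(V),\ell'\}&\ge\max\{f(V),\ell\},\label{c2}
\end{align}
and every laminar family $\cP$ of petals satisfies
\begin{equation}\label{c3}
e_{\cE\cup\cA}(\cP)\ge\sum_{(X,W)\in\cP}\big(r(S_{P^X})-r(S_W)\big)-\sum_{j\ge1}\min\{\ell'-f(\overline{I_j}),\,g_\M(I_j)\}.
\end{equation}
\end{theo}

The terms with $I_j=\emptyset$ vanish when \eqref{c1} and \eqref{c2} hold. Theorem \ref{main} is the case $U=\emptyset$ of the following theorem.

\begin{theo}\label{general}
Let $U$ be a set of full vertices and $b$ a polymatroid function on $U$. Then $\cF$ has an $\M$-reachability-based $(f,g)$-bounded $(\ell,\ell')$-limited $b$-rooted packing of mixed hyperarborescences if and only if \eqref{c1}, \eqref{c2} and \eqref{c3} hold with $g_\M^b$ in place of $g_\M$. Given oracles for $r$ and $b$, one can in polynomial time find such a packing or decide that there is none.
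\end{theo}

Let us see how Theorems \ref{szigeti} and \ref{hopsz} follow. Let $\M$ be the uniform matroid of rank $k$ on $k$ copies of each vertex. Then $\M$-reachability-based means $k$-regular, $g_\M=g_k$, and all vertices are full. Condition \eqref{subp} for $\cP=\emptyset$ gives $f(V)\le\ell'$, so only \eqref{c3} has to be derived. A petal with a non-empty wall contributes $0$ to the first sum in \eqref{c3}, and deleting it can only make the inequality harder to satisfy. So let $\cP$ be a laminar family of sets. Removing one copy of each maximal member, and repeating this, splits $\cP$ into subpartitions $\cP_1,\cP_2,\dots$ with $\cup\cP_j=I_j$. Orient each hyperedge towards one of its vertices that lies in the largest number of members of $\cP$. It then enters a member of $\cP_j$ whenever any of its orientations does. Thus $e_{\cE\cup\cA}(\cP)=\sum_je_{\cE\cup\cA}(\cP_j)$, and \eqref{c3} is the sum of the inequalities \eqref{subp} for $\cP_1,\cP_2,\dots$. The same argument applies to $g_k^b$.

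For $\cE=\emptyset$, $f=0$ and $g=|S|$, Theorem \ref{main} solves the problem of \cite{HPS}. For $\cA=\emptyset$ it solves the packing problem of \cite{HS2}, where a simpler condition on partitions is available. It also decides whether $\gamma$ new arcs suffice to obtain an $\M$-based $(f,g)$-bounded $(\ell,\ell')$-limited packing: add $\gamma$ copies of the hyperedge $V$. We do not treat the degree-constrained augmentation of \cite{HS1}.
\medskip

As in \cite{HPS}, the proof is polyhedral. We describe the orientation and the root vector together by one polytope and prove its integrality by uncrossing and network matrices, following the method of Edmonds, Giles \cite{EG} and Frank \cite{F09}. The bounds $\ell$ and $\ell'$ are left out of this polytope and are dealt with afterwards. We need two standard tools.

\begin{theo}[see Frank {\cite[Chapter 14]{book}}]\label{gpm}
Let $b$ be a polymatroid function on $U\subseteq V$ and $h:V\to\Z_+$. Suppose that
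\[
Q=\{m\in\mathbb R^V: f\le m\le h,\ m(Y)\le b(Y)\text{ for all }Y\subseteq U\}
\]
is not empty, and let $Q'=\{m\in Q:\ell\le m(V)\le\ell'\}$.
\begin{itemize}
\item[(i)] $Q'\ne\emptyset$ if and only if $\min\{h^b(V),\ell'\}\ge\max\{f(V),\ell\}$.
\item[(ii)] If $Q'\neq\emptyset$, $c:V\to\Z_+$ and $I_j=\{v:c(v)\ge j\}$, then
\[
\max\{c\cdot m:m\in Q'\}=\sum_{j\ge1}\min\{\ell'-f(\overline{I_j}),\,h^b(I_j)\}.
\]
\end{itemize}
\end{theo}

These are the formulas for the intersection of a generalized polymatroid with a box and with a plank, together with the greedy algorithm. They are usually stated for $U=V$. Extending $b$ to $V$ by $Y\mapsto b(Y\cap U)+h(Y-U)$ changes neither $Q$ nor $h^b$.

\begin{theo}[see Schrijver {\cite[Sections 19.3 and 22.1]{Sch}}]\label{tu}
\leavevmode
\begin{itemize}
\item[(i)] If the rows of a matrix are indexed by the arcs of a directed tree and each column is the characteristic vector of a (possibly empty) directed path, then the matrix is totally unimodular.
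\item[(ii)] If every integer linear function has an integer minimum over a non-empty rational polytope, then all vertices of the polytope are integer.
\end{itemize}
\end{theo}

From now on $U$ and $b$ are as in Theorem \ref{general}, and $Q$ and $Q'$ are defined with $h=g_\M$. For a petal $(X,W)$ put $p(X,W)=r(S_{P^X})-r(S_W)\ge0$.

\begin{lemma}\label{key}
Let $T$ be the polytope of all $(x,m)\in\mathbb R_+^{\cA^*}\times Q$ such that
\begin{align}
x(\cA_e)&=1&&\text{for all }e\in\cE\cup\cA,\label{ori}\\
x(\rho(X))+m(X-W)&\ge p(X,W)&&\text{for all petals }(X,W).\label{cut}
\end{align}
\begin{itemize}
\item[(a)] An integer vector $m$ is the root vector of an $\M$-reachability-based $(f,g)$-bounded $b$-rooted packing in $\cF$ if and only if $(x,m)\in T$ for some integer vector $x$.
\item[(b)] All vertices of $T$ are integer.
\item[(c)] $T$ has a point with $\ell\le m(V)\le\ell'$ if and only if \eqref{c1}, \eqref{c2} and \eqref{c3} hold with $g^b_\M$ in place of $g_\M$.
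\end{itemize}
\end{lemma}

\begin{proof}
{\bf (a)} For the {\bf necessity}, take such a packing and let $x$ be the characteristic vector of its orientation. The roots at a vertex $v$ are independent, so $m(v)\le r(S_v)$ and hence $m\in Q$. Let $(X,W)$ be a petal and $v$ a vertex of its core. Then $v$ lies in $r(S_{P^X})$ arborescences, whose roots are independent. At most $r(S_W)$ of them are rooted in $W$ and at most $m(X-W)$ in $X-W$. Each of the others uses an arc entering $X$, which is the trimming of a dyperedge entering $X$. This gives \eqref{cut}.
\medskip

For the {\bf sufficiency}, let $(x,m)$ be an integer point of $T$. Regard the elements of $S$ as new vertices. Let $\mathcal D$ be the directed hypergraph on the disjoint union $V\cup S$ that consists of the orientation selected by $x$ and of $m(v)$ copies of the dyperedge $(S_v,v)$ for each $v\in V$. Call a set $X\cup R$ {\it relevant} if $X$ is the outer set of a petal, with core $K$ say, and $S_{X-K}\subseteq R\subseteq S$. In $\mathcal D$ we have
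\begin{equation}\label{rel}
d^-(X\cup R)\ge r(S_{P^X})-r(R)\quad\text{for all relevant sets }X\cup R.
\end{equation}
Indeed, for $W=\{v\in X:S_v\subseteq R\}$ the biset $(X,W)$ is a petal, the left side of \eqref{rel} equals $x(\rho(X))+m(X-W)$, and $r(R)\ge r(S_W)$.

The next claim is proved by the trimming argument of Frank, T.~Kir\'aly, Z.~Kir\'aly \cite{FKK}.

\begin{claim}\label{trim}
$\mathcal D$ can be trimmed to a digraph satisfying \eqref{rel}.
\end{claim}

\begin{proof}
Delete tails from dyperedges with at least two tails, one at a time, as long as \eqref{rel} can be preserved. Suppose that at the end some dyperedge $(Z,z)$ has two distinct tails $y_1,y_2$. For $i=1,2$ there is then a relevant set $Y_i=X_i\cup R_i$ that satisfies \eqref{rel} with equality and for which $z\in X_i$ and $Z-Y_i=\{y_i\}$. Let $K_i$ be the corresponding core. As $X_i-K_i$ is closed and $S_{X_i-K_i}\subseteq R_i$, no dyperedge with head in $X_i-K_i$ enters $Y_i$. Hence $z\in K_1\cap K_2$, and so $Y_1\cap Y_2$ and $Y_1\cup Y_2$ are relevant. The dyperedge $(Z,z)$ enters $Y_1$ and $Y_2$ but not $Y_1\cup Y_2$. Therefore
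\begin{align*}
2r(S_{P^z})-r(R_1)-r(R_2)=d^-(Y_1)+d^-(Y_2)&>d^-(Y_1\cap Y_2)+d^-(Y_1\cup Y_2)\\
&\ge2r(S_{P^z})-r(R_1\cap R_2)-r(R_1\cup R_2),
\end{align*}
contrary to the submodularity of $r$.
\end{proof}

In the digraph of Claim \ref{trim}, let $D=(V,A)$ be the subgraph induced by $V$, and let $N_v\subseteq S_v$ be the set of in-neighbours of $v$ in $S$. Note that $D$ arises from $\cF$ by orienting and trimming. Since $|N_v|\le m(v)\le r(S_v)$, there is an independent set $S'_v\subseteq S_v$ of size $m(v)$ that spans $N_v$. Put $S'=\bigcup_vS'_v$. If $X$ is the outer set of a petal with core $K$, then \eqref{rel} for $R=S_{X-K}\cup\bigcup_{v\in K}N_v$ yields
\begin{equation}\label{pet}
d^-_A(X)\ge r(S_{P^X})-r(S'_K\cup S_{X-K}).
\end{equation}
We pass from petals to arbitrary sets by the argument of \cite[Section 3]{Sz}. Here $P^X$ still refers to $\cF$.

\begin{claim}\label{all}
$d^-_A(X)\ge r(S_{P^X})-r(S'_X)$ for all $X\subseteq V$.
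\end{claim}

\begin{proof}
We use induction on $|X|$, the case $X=\emptyset$ being trivial. Among the components meeting $X$, choose $C$ with $P^C$ maximal. Put $K=X\cap C$, $X'=X-C$ and $P'=P^{X'}$. By the choice of $C$ we have $P'\cap C=\emptyset$. The set $Y=K\cup(P'\cap P^C)$ is the outer set of a petal with core $K$. An arc entering $Y$ has its head in $K$ and its tail in $P^C-Y$, hence outside $X$. An arc entering $X'$ has its tail in $P'-X'$, hence outside $X$. Thus $d^-_A(X)\ge d^-_A(Y)+d^-_A(X')$.

By \eqref{pet} and submodularity for $S_{P^C}$ and $S'_K\cup S_{P'}$,
\[
d^-_A(Y)\ge r(S_{P^C})-r(S'_K\cup S_{P'\cap P^C})\ge r(S_{P^X})-r(S'_K\cup S_{P'}).
\]
By induction and submodularity for $S_{P'}$ and $S'_X$,
\[
d^-_A(X')\ge r(S_{P'})-r(S'_{X'})\ge r(S'_K\cup S_{P'})-r(S'_X).
\]
The sum of the two inequalities proves the claim.
\end{proof}

Since $P^X_D\subseteq P^X$, Claim \ref{all} allows us to apply Theorem \ref{kiraly} to $D$ and the restriction of $\M$ to $S'$. We get a packing with root vector $m$ in which the roots of the arborescences containing $v$ form a basis of $S'_{P_D^v}$. No arc of $D$ enters $P^v_D$, so Claim \ref{all} gives $r(S'_{P^v_D})\ge r(S_{P^v})$. Hence this basis is also a basis of $S_{P^v}$. As $m\in Q$, the packing is $(f,g)$-bounded and $b$-rooted.
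\medskip

{\bf (b)} We begin with an uncrossing claim, which is also used in (c). All sums run over the petals $(X,W)$.

\begin{claim}\label{uncross}
For every rational function $y\ge0$ on the petals there is a rational function $y'\ge0$ whose support is a laminar set of petals with $p>0$ and which satisfies
\begin{equation}\label{dom}
\sum y'p\ge\sum yp,\qquad\sum y'\chi_{\rho(X)}\le\sum y\chi_{\rho(X)},\qquad\sum y'\chi_{X-W}\le\sum y\chi_{X-W}.
\end{equation}
\end{claim}

\begin{proof}
The functions $y'\ge0$ that satisfy \eqref{dom} and $\sum y'=\sum y$ form a non-empty rational polytope. Take a vertex $y'$ that maximizes $\sum y'(X,W)(|X|+|W|)^2$. Suppose that its support contains incomparable petals $(X,W)$ and $(X',W')$ with intersecting cores. Decrease $y'$ by a small $\varepsilon>0$ on both, and increase it by $\varepsilon$ on $(X\cap X',W\cap W')$ and on $(X\cup X',W\cup W')$. On these four petals $p$ is supermodular, $\chi_{\rho(X)}$ is submodular and $\chi_{X-W}=\chi_X-\chi_W$ is modular, so \eqref{dom} is preserved. The quantity $|X|+|W|$ is modular, and it is larger for the union than for either of the two petals. So the objective increases, a contradiction. Hence the support is laminar. Finally, set $y'$ to $0$ wherever $p=0$, which preserves \eqref{dom}.
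\end{proof}

Suppose $T\ne\emptyset$ and minimize an integer linear function over $T$, regarding $x$ and $m$ as non-negative variables. Take a rational optimal dual solution. Let $y$ be its multipliers for \eqref{cut} and $\lambda$ its multipliers for the inequalities $m(Y)\le b(Y)$. By \eqref{dom}, the solution stays feasible and optimal if $y$ is replaced by $y'$. So we may assume that the support $\cL$ of $y$ is laminar and that $p>0$ on $\cL$. Writing the vector $\sum\lambda(Y)\chi_Y$ as a non-negative combination of its level sets does not increase $\sum\lambda(Y)b(Y)$, because $b$ is submodular. So we may also assume that the support of $\lambda$ is a chain $Y_1\subset\dots\subset Y_t$.

\begin{claim}\label{network}
The coefficient matrix of the equations \eqref{ori}, the inequalities \eqref{cut} for the members of $\cL$, and the inequalities $m(Y_i)\le b(Y_i)$, $1\le i\le t$, is totally unimodular.
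\end{claim}

\begin{proof}
We construct a directed tree as in Theorem \ref{tu}(i). Say that $(X',W')\in\cL$ is {\it above} another member $(X,W)$ if their cores intersect, $X\subseteq X'$ and $W\subseteq W'$. By laminarity, the members above a given one form a chain. Take a node for each member of $\cL$ and one further node $o$. The row of a member is represented by an arc that enters its node from the node of the smallest member above it, or from $o$ if there is none. For $v\in V$, the members whose cores contain $v$ then correspond to the arcs of a directed path $L_v$ starting at $o$. Along this path both the outer sets and the walls decrease. Next add a new directed path that ends at $o$ and whose arcs represent $Y_1,\dots,Y_t$ in this order.

Consider the column of $m(v)$. The members of $\cL$ with $v\in X-W$ are the members on $L_v$ whose walls avoid $v$, and they form a final segment of $L_v$. If $v\notin U$, the column has no other non-zero entries. If $v\in U$, the segment is all of $L_v$. Indeed, $v$ is full, so a member on $L_v$ with $v\in W$ would have $r(S_W)\ge r(S_v)=r(S_{P^X})$, whereas $p>0$ on $\cL$. The sets $Y_i$ that contain $v$ form a directed path ending at $o$, and together with $L_v$ they form a directed path.

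Now let $e\in\cE\cup\cA$ and $a=(Z,z)\in\cA_e$. If $a$ enters the outer set of a petal, then $z$ lies in its core. So the members of $\cL$ entered by $a$ are the members on $L_z$ with $Z\not\subseteq X$, and they form a final segment of $L_z$. This segment starts at a node $n_e$ that depends only on $e$ (an empty segment starts at the last node of $L_z$). For $e\in\cA$ there is nothing to check. For $e\in\cE$, the part of $L_z$ before the segment consists of the members whose cores contain $e$, since $e$ lies in one component. Represent the row of $e$ in \eqref{ori} by an arc from a new node to $n_e$. Then the column of $x(a)$ is a directed path too.
\end{proof}

The chosen dual solution shows that the minimum does not change if we keep only the constraints in Claim \ref{network} and the bounds on the variables. This system is totally unimodular and has integer right sides, so the minimum is an integer. Theorem \ref{tu}(ii) gives (b).
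\medskip

{\bf (c)} The set $Q$ is non-empty exactly when $f\in Q$, and this is equivalent to $g^b_\M(v)\ge f(v)$ for all $v\in V$. Indeed, $Y=\emptyset$ in the definition of $g^b_\M(v)$ gives $f(v)\le g_\M(v)$, the sets $Y\ni v$ give $f(Y)\le b(Y)$, and the inequalities for the other sets $Y$ follow from these. By Theorem \ref{gpm}(i), conditions \eqref{c1} and \eqref{c2} for $g^b_\M$ therefore say that $Q'\ne\emptyset$. Assume that this holds, and let $\Pi$ be the polytope of all $(x,m)\in\mathbb R_+^{\cA^*}\times Q'$ that satisfy \eqref{ori}. By the definition of $e_{\cE\cup\cA}$ and Theorem \ref{gpm}(ii), every family $\cP$ of petals satisfies
\begin{equation}\label{max}
\max_{(x,m)\in\Pi}\sum_{(X,W)\in\cP}\big(x(\rho(X))+m(X-W)\big)=e_{\cE\cup\cA}(\cP)+\sum_{j\ge1}\min\{\ell'-f(\overline{I_j}),\,g^b_\M(I_j)\}.
\end{equation}
If some point of $\Pi$ satisfies \eqref{cut}, then \eqref{max} implies \eqref{c3}. If no point does, then by Farkas' lemma there is a rational $y\ge0$ such that
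\[
\sum y(X,W)\big(x(\rho(X))+m(X-W)\big)<\sum y(X,W)\,p(X,W)\quad\text{for all }(x,m)\in\Pi.
\]
The points of $\Pi$ are non-negative, so by Claim \ref{uncross} we may assume that the support of $y$ is laminar. After scaling, $y$ is integer. By \eqref{max}, the family that contains each petal $(X,W)$ with multiplicity $y(X,W)$ violates \eqref{c3}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
The necessity follows from Lemma \ref{key}(a) and (c). Suppose that the conditions hold. By Lemma \ref{key}(c) and (b), a vertex $(x,m)$ of $T$ that minimizes $m(V)$ is integer and has $m(V)\le\ell'$. Suppose that $m(V)<\ell$, and let $Y$ be the union of all $Y'\subseteq U$ with $m(Y')=b(Y')$. By submodularity, $m(Y)=b(Y)$. Since
\[
m(V)<\ell\le g^b_\M(V)\le b(Y)+g_\M(\overline Y),
\]
some $v\notin Y$ has $m(v)<g_\M(v)$, and then $(x,m+\chi_v)\in T$. As $\ell\le\ell'$, repeating this step leads to an integer point of $T$ with $\ell\le m(V)\le\ell'$. Lemma \ref{key}(a) turns it into the required packing.

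It remains to discuss the running time. Fix a vertex $v$, lying in the component $C$. The petals whose cores contain $v$ form a lattice of subsets of two copies of $P^C$. It is described by $v\in X$, by $W\subseteq X$, and by the requirement that $u\in X-C$ implies $P^u\subseteq W$. For $x\ge0$ the slack of \eqref{cut} is submodular on this lattice, and $b-m$ is submodular on $U$. So separation over $T$ reduces to submodular function minimization, and in polynomial time we can find an optimal vertex or learn that $T=\emptyset$ \cite{GLS}. There is no packing if $T=\emptyset$, if the minimum exceeds $\ell'$, or if \eqref{c2} fails. Otherwise at most $|S|$ increments of $m$ follow. Condition \eqref{c2}, each increment, and each test of \eqref{rel} in Claim \ref{trim} are again handled by submodular function minimization. Theorem \ref{kiraly} then provides the arborescences.
\end{proof}

In Theorems \ref{szigeti}, \ref{hopsz} and \ref{hps} the inner sets are disjoint. The following example shows that in Theorem \ref{main} the number of non-empty sets $I_j$ cannot be bounded by a constant, even for digraphs.

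Let $k\ge2$ and $S=V=\{z_0,\dots,z_{2k-1}\}$. Give $z_j$ the colour $\lceil j/2\rceil$, and let $r(R)$ be the minimum of $k$ and the number of colours in $R$. For $0\le j\le2k-2$ take $k$ arcs $z_jz_{j+1}$ and $k-\lceil j/2\rceil$ arcs $z_{j+1}z_j$. By Theorem \ref{kiraly}, $R$ is the root set of an $\M$-based packing exactly when $R\cap\{z_0,\dots,z_j\}$ has at least $\lceil j/2\rceil$ colours for every $j$. Let $f$ be the characteristic vector of $\{z_2,z_4,\dots,z_{2k-2}\}$ and let $O=\{z_1,z_3,\dots,z_{2k-1}\}$. If $\chi_R\ge f$, the condition says that $z_0\in R$ or $O\subseteq R$. So for $g=\chi_{V-z_0}$, $\ell=0$ and $\ell'=2k-2$ there is no packing, although \eqref{c1} and \eqref{c2} hold. The vector $m=f+(1-\frac1k)\chi_O$ lies in $Q'$. Moreover $m+\frac1k\chi_{z_0}$ satisfies \eqref{cut}, being a convex combination of two root vectors. By \eqref{max}, a family in which $z_0$ lies in $c$ inner sets violates \eqref{c3} by at most $c/k$. Both sides of \eqref{c3} are integers, so every violating family has $z_0\in I_k$.
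\medskip

We end the section by showing that the hypothesis on $U$ in Theorem \ref{general} is needed.

\begin{theo}\label{nonfull}
It is NP-complete to decide whether a strongly connected digraph has an $\M$-based $b$-rooted packing of arborescences, where $S=U=V$ and both $r$ and $b$ are rank functions of partition matroids.
\end{theo}

\begin{proof}
The problem is clearly in NP. We reduce from three-dimensional matching \cite{Karp}. Let $V\subseteq\{1,\dots,k\}^3$, where $k\ge2$ and every value occurs in every coordinate. Let $r(X)$ and $b(X)$ be the numbers of different first and second coordinates in $X$, respectively. Let $V_i$ be the set of triples with third coordinate $i$. Join each ordered pair of vertices within $V_i$ by $k$ arcs, and add $k-1$ arcs from $V_i$ to $V_{i+1}$, with indices modulo $k$.

The roots of an $\M$-based $b$-rooted packing contain every first coordinate and have distinct second coordinates, so there are exactly $k$ of them. They meet every $V_i$ because $d^-(V_i)=k-1$. So they form a three-dimensional matching. Conversely, a three-dimensional matching $R$ satisfies $d^-(X)\ge k-|R\cap X|$ for all non-empty $X$: either $X$ splits some $V_i$, or it is a union of some of these sets. Theorem \ref{kiraly} then gives a packing with root set $R$.
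\end{proof}

\section{Packing mixed branchings}\label{branch}

We now prescribe the number of roots of each branching separately. A {\it spanning branching} of a digraph is a set of vertex-disjoint arborescences that cover $V$. Let $\mu=(\mu_1,\dots,\mu_k)$ be a list of integers with $1\le\mu_1\le\dots\le\mu_k\le|V|$, and put $\sigma_j=\mu_1+\dots+\mu_j$. A {\it $\mu$-packing} in a mixed graph consists of $k$ arc-disjoint spanning branchings in some orientation, the $i$-th of which has exactly $\mu_i$ roots. We use two results on digraphs.

\begin{theo}[Edmonds \cite{E}]\label{edmonds}
A digraph $(V,A)$ has arc-disjoint spanning branchings with root sets $R_1,\dots,R_k$ if and only if $d^-_A(X)\ge|\{i:R_i\cap X=\emptyset\}|$ for all $\emptyset\ne X\subseteq V$.
\end{theo}

\begin{theo}[B\'erczi, Frank \cite{BF}]\label{bf}
A digraph $(V,A)$ has a $\mu$-packing if and only if
\[
e_A(\cP)\ge\sum_{i=1}^k\max\{0,|\cP|-\mu_i\}\quad\text{for all subpartitions }\cP\text{ of }V.
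\]
\end{theo}

In undirected graphs the same inequality, required for partitions, is necessary and sufficient; see \cite{HMS}. For mixed graphs we prove the following. The {\it exact matching problem} \cite{PY} asks for a perfect matching with a given number of red edges in a graph whose edges are coloured red and blue.

\begin{theo}\label{mixedbf}
Consider the problem of deciding whether a mixed graph $F=(V,E\cup A)$ has a $\mu$-packing, and let $d$ be the number of different values in $\mu$.
\begin{itemize}
\item[(a)] For $d\le2$ the problem can be solved in polynomial time.
\item[(b)] For every fixed $d$ it can be solved in randomized polynomial time.
\item[(c)] In general it is NP-complete. Moreover, the exact matching problem in bipartite graphs reduces to the case $d\le3$.
\end{itemize}
\end{theo}

We do not have a deterministic polynomial algorithm for fixed $d\ge3$. All three parts rest on the following form of Theorem \ref{bf}.

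\begin{lemma}\label{prefix}
Let $J\subseteq\{1,\dots,k\}$ contain $k$ and every $j<k$ with $\mu_j<\mu_{j+1}$. For a digraph $D$ the following are equivalent.
\begin{itemize}
\item[(i)] $D$ has a $\mu$-packing.
\item[(ii)] $D$ has $k$ arc-disjoint spanning branchings such that, for every $j\in J$, the first $j$ of them have at most $\sigma_j$ roots in total.
\item[(iii)] $\sum_{X\in\cP}(j-d^-(X))\le\sigma_j$ for every $j\in J$ and every subpartition $\cP$ of $V$.
\end{itemize}
\end{lemma}

\begin{proof}
Clearly (i) implies (ii). A spanning branching enters a non-empty set or has a root in it, so (ii) implies (iii). Assume (iii), let $\cP$ be a subpartition, and let $j$ be the number of indices $i$ with $\mu_i<|\cP|$. The right side in Theorem \ref{bf} is $0$ if $j=0$. Otherwise $j\in J$ and the right side is $j|\cP|-\sigma_j$. So (i) holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mixedbf}]
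{\bf (a)} We may take $J=\{h,k\}$ for some $h\le k$. Obtain $F'$ from $F$ by adding, for each $v\in V$, a new vertex $v'$, $k$ arcs $vv'$ and $k$ arcs $v'v$. Let $S$ have one element of each colour $1,\dots,k$ at each $v\in V$, and one element of each colour $h+1,\dots,k$ at each $v'$. The rank of a subset of $S$ is its number of colours. An $\M$-reachability-based packing in $F'$ is then the same as a packing of $k$ spanning mixed branchings of $F'$, the first $h$ of which have all their roots in $V$. The vertices of $U=V$ are full. Let $b(Y)=\sigma_h$ for all non-empty $Y\subseteq V$, and let $f=0$, $g=k$, $\ell=0$, $\ell'=\sigma_k$. We show that this instance of Theorem \ref{general} has a solution if and only if $F$ has a $\mu$-packing.

In a solution, the first $h$ branchings have at most $\sigma_h$ roots and all $k$ have at most $\sigma_k$ roots. Each branching enters $X\cup\{v':v\in X\}$ or has a root in it, for every non-empty $X\subseteq V$. So the orientation of $F$ satisfies Lemma \ref{prefix}(iii). Conversely, take a $\mu$-packing of $F$. For each $v\in V$, add to the $i$-th branching an arc $v'v$ if $i>h$ and $v$ is one of its roots, and an arc $vv'$ otherwise. This gives $\sigma_h$ roots in $V$ and $\sigma_k$ roots in total.
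\medskip

{\bf (b)} We use a linear version of the matroid intersection models of \cite{KST,HSz1}. The ground set consists of the arcs of $F$, both orientations of each edge of $F$, and the pairs $(v,i)\in V\times\{1,\dots,k\}$. We call $v$ the head of $(v,i)$. The bases of the first matroid are the sets in which every vertex is the head of exactly $k$ elements; it is represented by Vandermonde matrices. For the second matroid choose a vector $\xi_e\in\mathbb Q^k$ for every $e\in E\cup A$. If $e$ has ends $u$ and $v$, represent $e$, or each of its two orientations, by $(\chi_u-\chi_v)\otimes\xi_e$. Represent $(v,i)$ by $\chi_v\otimes\chi_i$.

Let a common basis consist of a set $B$ of arcs and of the pairs $(v,i)$ with $v\in R_i$. Then $B$ contains at most one orientation of each edge. For $\emptyset\neq X\subseteq V$, the basis has $k|X|-d^-_B(X)$ elements that have their head in $X$ and are not arcs entering $X$. Their vectors are supported on $X\times\{1,\dots,k\}$, and they have sum $0$ on $X\times\{i\}$ whenever $R_i\cap X=\emptyset$. Since they are independent, $d^-_B(X)\ge|\{i:R_i\cap X=\emptyset\}|$. By Theorem \ref{edmonds}, $F$ has a packing of spanning mixed branchings with root sets $R_1,\dots,R_k$.

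Conversely, the arcs and roots of such a packing form a common basis if we put $\xi_e=\chi_i$ for all $e$ used by the $i$-th branching. So their determinant is a non-zero polynomial of degree at most $k|V|$ in the entries of the vectors $\xi_e$. If these entries are chosen independently and uniformly from $\{1,\dots,4k|V|\}$, then by the Schwartz--Zippel lemma it is non-zero with probability at least $3/4$.

Give the arcs weight $0$ and give $(v,i)$ the weight $w_i=(k|V|+1)^{\tau(i)}$, where $\tau(i)<d$ is the number of different values in $\mu$ that are smaller than $\mu_i$. A $\mu$-packing has weight $\sum_i\mu_iw_i$. A common basis of this weight has $|R_1|+\dots+|R_j|=\sigma_j$ for $j=k$ and whenever $\mu_j<\mu_{j+1}$, so by Lemma \ref{prefix} a $\mu$-packing exists. Camerini, Galbiati, Maffioli \cite{CGM} gave a randomized algorithm that decides whether two represented matroids have a common basis of a given weight, in time polynomial in the input size and the largest weight. For fixed $d$ our weights are polynomially bounded, and (b) follows.
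\medskip

{\bf (c)} The problem is clearly in NP. We reduce from the following problem. We are given a bipartite multigraph $G=(L\cup R,E)$ with $|L|=|R|=n$ and $E\ne\emptyset$, a colouring of $E$ by $1,\dots,q$, and $t_1,\dots,t_q\in\Z_+$ with sum $n$. We ask for a perfect matching with $t_i$ edges of colour $i$ for every $i$. For $q=2$ this is bipartite exact matching, and for $q=n$ and $t_1=\dots=t_n=1$ it is three-dimensional matching. So it suffices to construct an equivalent instance $(F,\mu)$ with $d\le q+1$.

Put $N=2|E|+q$ and $k=N+q$. The vertices of $F$ are those of the following tree with root $s$. The children of $s$ are the vertices $u\in L$ and a vertex $v_0$ for each $v\in R$. The vertex $v_0$ has children $v_1,\dots,v_q$. In addition, each $v_h$ with $0\le h\le q$ has two children $v_h'$ and $v_h''$. Let $T(x)$ consist of $x$ and its descendants. The number of arcs of $F$ that a vertex receives from its parent is
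\[
N+1-d_E(u)\ \text{ for }u\in L,\qquad N+h-1\ \text{ for }v_h,\qquad N+h\ \text{ for }v_h'\text{ and for }v_h''.
\]
All these numbers are at least $N-|E|=k/2$. Every vertex that has a parent other than $s$ sends $k$ arcs to its parent. Every edge $uv$ of $G$ of colour $h$ becomes an edge $uv_h$ of $F$. Put $t_0=n$ and
\[
\mu_1=\dots=\mu_N=1,\qquad\mu_{N+i}=1+(2i+1)n+t_{i-1}-t_i\quad(1\le i\le q).
\]
Since $0\le t_i\le n$, this list is non-decreasing and its entries are at most $1+(2q+2)n\le|V|$. It has at most $q+1$ different values, Lemma \ref{prefix} applies with $J=\{N,\dots,k\}$, and
\[
\sigma_{N+i}=N+i+n(i+1)^2-t_i\qquad(0\le i\le q).
\]
An orientation of $F$ is determined by the set $B_0\subseteq E$ of edges directed away from $L$. For $h\ge1$ let $B_h$ be the set of edges of colour $h$ in $B_0$. In this orientation $d^-(s)=0$ and, for $u\in L$, $v\in R$ and $0\le h\le q$,
\begin{equation}\label{deg}
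d^-(u)=N+1-d_{B_0}(u),\quad d^-(v'_h)=d^-(v''_h)=N+h,\quad d^-(T(v_h))=N+h-1+d_{B_h}(v).
\end{equation}

Suppose that the orientation satisfies Lemma \ref{prefix}(iii). Taking $j=N$ and $\cP=\{\{s\},X\}$ gives $d^-(X)\ge N$ for all non-empty $X\subseteq V-s$. By \eqref{deg}, $d_{B_0}\le1$ on $L$ and $d_{B_0}\ge1$ on $R$, so $B_0$ is a perfect matching. Now let $j=N+i$ with $i\ge1$. Let $\cP$ consist of the singletons $s$, $u$, $v_h'$, $v''_h$ and the sets $T(v_i)$, for all $u\in L$, $v\in R$ and $h<i$. By \eqref{deg},
\[
\sum_{X\in\cP}(j-d^-(X))=(N+i)+ni+ni(i+1)+(n-|B_i|)=\sigma_j+t_i-|B_i|.
\]
Hence $|B_i|\ge t_i$ for $1\le i\le q$. Both sides sum to $n$, so $|B_i|=t_i$.

Conversely, let $B_0$ be a perfect matching with $|B_i|=t_i$ for all $i$, and orient $F$ accordingly. Fix $j=N+i$ with $0\le i\le q$. Define $m:V\to\Z_+$ by
\[
m(s)=j,\qquad m(u)=i,\qquad m(v'_h)=m(v''_h)=\max\{0,i-h\},\qquad m(v_i)=1-d_{B_i}(v),
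\]
and $m(v_h)=0$ for $h\ne i$. Then $m(V)=\sigma_j$. So Lemma \ref{prefix}(iii) follows once we show that
\begin{equation}\label{cover}
d^-(X)+m(X)\ge j\quad\text{for all }\emptyset\ne X\subseteq V.
\end{equation}
This is clear if $s\in X$ or $d^-(X)\ge k$. In the remaining case exactly one vertex $x\in X$ has its parent outside $X$, since each such vertex contributes at least $k/2$ to $d^-(X)$. Also $X$ contains the children of each of its vertices, since a missing child would contribute $k$. Thus $X=T(x)$. If $x$ is a leaf, \eqref{cover} is immediate from \eqref{deg}. Let $x=v_h$. If $h>i$, then $d^-(X)\ge j$. If $h=i$, then $d^-(X)+m(v_i)=j$. If $h<i$, then $d^-(X)+m(X)\ge N+h-1+2(i-h)\ge j$. Hence $F$ has a $\mu$-packing.
\end{proof}

\end{document}
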